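\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sections of convex bodies in John's position]{A short proof of the volume estimates for sections of convex bodies in John's position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Alonso-Guti\'errez and Brazitikos for the volume of central and non-central sections of convex bodies in John's position. Ball's volume ratio theorem reduces them to a question about ellipsoids, which is settled by the arithmetic-geometric mean inequality for a single matrix. For central sections we obtain a stronger estimate, and we avoid a step of the original proof that fails for the cube.
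\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec:Intro}

Ball \cite{B89} proved that a $k$-dimensional central section of the cube $B_\infty^n=[-1,1]^n$ has volume at most $(n/k)^{k/2}2^k$. For the regular simplex $S_n$ circumscribed about the Euclidean unit ball $B_2^n$, he showed that no $k$-dimensional section is larger than a $k$-dimensional face \cite{B91,B92}. The largest hyperplane sections of $S_n$ through the origin were found by Webb \cite{We96}, and Dirksen \cite{D16} gave an upper bound for central sections of every dimension.

The cube and the simplex are examples of convex bodies in John's position, that is, of bodies whose inscribed ellipsoid of maximal volume is $B_2^n$. Markessinis \cite{Ma20} extended the estimate for the cube to all centrally symmetric bodies in this position. The following theorem of Alonso-Guti\'errez and Brazitikos \cite[Theorem 1.1]{AB20} contains his result and extends the estimates of Ball and Dirksen for the simplex. Here $1\leqslant k\leqslant n$, the set of $k$-dimensional linear subspaces of $\R^n$ is denoted by $G_{n,k}$, and $|\cdot|$ stands for $k$-dimensional volume.

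\begin{thm}\label{thm:Main}
Assume that the convex body $K\subseteq\R^n$ is in John's position. Every $F\in G_{n,k}$ satisfies
\begin{equation}\label{eq:Central}
|K\cap F|^{1/k}\leqslant\frac{1}{(k+1)^{\frac{n-k}{2k(n+1)}}}\sqrt{\frac{n(n+1)}{k(k+1)}}\,|S_k|^{1/k}
\end{equation}
and, when $K$ is centrally symmetric,
\begin{equation}\label{eq:Symmetric}
|K\cap F|^{1/k}\leqslant\sqrt{\frac nk}\,|B_\infty^k|^{1/k}.
\end{equation}
With no symmetry assumption, every $k$-dimensional affine subspace $F$ whose distance to the origin is $d$ satisfies
\begin{equation}\label{eq:Affine}
|K\cap F|^{1/k}\leqslant\sqrt{\frac{n(n+1)^{1+\frac1k}}{k(k+1)^{1+\frac1k}}}\left(\frac{n}{n+d^2}\right)^{\frac1{2k}}|S_k|^{1/k}.
\end{equation}
\end{thm}

In \cite{AB20}, inequality \eqref{eq:Central} is approached by applying the Brascamp-Lieb inequality on a section of a cone in $\R^{n+1}$. The resulting product is then maximized over two families of variables, by means of an analysis of extreme points and a weighted Karamata inequality. The maximum claimed there is exceeded when $K$ is the square (see the remark at the end of Section \ref{sec:Volume}), so that argument does not establish \eqref{eq:Central}.

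We prove all of Theorem \ref{thm:Main} with no such maximization. In particular, \eqref{eq:Central} is true as stated. It follows from one choice of the parameter in the next estimate.

\begin{thm}\label{thm:Stronger}
If $K\subseteq\R^n$ is a convex body in John's position, $F\in G_{n,k}$ and $0<\tau<1$, then
$$
|K\cap F|\leqslant\frac{n^{k+1}}{k!\,(1-\tau^2)^{k/2}\,(n-k+k\tau)}.
$$
\end{thm}

\begin{rmk}
For $k<n$, letting $\tau\to0$ gives $|K\cap F|\leqslant\frac{n^k}{k!}\cdot\frac{n}{n-k}$. The central section of $S_n$ through $k$ of its vertices has volume $\frac{(n(n+1))^{k/2}}{k!}\sqrt{\frac{n+1}{n+1-k}}$. For fixed $k$, both quantities are $\frac{n^k}{k!}\left(1+\frac kn+O(n^{-2})\right)$. Thus Theorem \ref{thm:Stronger}, unlike \eqref{eq:Central}, has the correct second term as $n\to\infty$. We do not determine the exact maximum.
\end{rmk}

The closest earlier argument is that of Ball \cite{B92}, who bounded the volume of the $k$-dimensional ellipsoids contained in $K$. From it we take the plan of estimating an ellipsoid inside the section, as well as the starting point \eqref{eq:Inclusion}. Our proof of \eqref{eq:Symmetric} is the centered case of one of his computations; for the cube see also Ivanov \cite{I20}. The addition of one coordinate to the contact points comes from \cite{B91}. Lemma \ref{lem:Determinant} is a standard form of trace duality, familiar from Lewis' work \cite{L79}, and a polar rotation of transformed contact points also appears, for a different problem, in \cite{Z26}. What we add is Lemma \ref{lem:Key}, in which the extra coordinate of each vector can be chosen freely. A linear choice gives \eqref{eq:Affine} and a quadratic one gives Theorem \ref{thm:Stronger}.

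\section{Preliminaries}\label{sec:Preliminaries}

\subsection{John's position}
We write $x\otimes y$ for the map $v\mapsto\langle v,y\rangle x$. Every convex body contains a unique ellipsoid of maximal volume. If $K\subseteq\R^n$ is in John's position, John's theorem \cite{J48} (see also \cite{B92}) provides unit vectors $u_1,\dots,u_m$ and positive numbers $c_1,\dots,c_m$ such that $\langle x,u_j\rangle\leqslant1$ for all $x\in K$ and all $j$, and
\begin{equation}\label{eq:John}
\sum_{j=1}^mc_ju_j\otimes u_j=I_n,\qquad\sum_{j=1}^mc_ju_j=0,\qquad\sum_{j=1}^mc_j=n.
\end{equation}

\subsection{The regular simplex and the volume ratio}
The volume of $S_k$ is given by
\begin{equation}\label{eq:Simplex}
k!\,|S_k|=k^{\frac k2}(k+1)^{\frac{k+1}2}.
\end{equation}
Besides John's theorem, the only result we need is the following classical one, which concerns full-dimensional bodies.

\begin{thm}[Ball \cite{B89,B91}]\label{thm:Ball}
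Let $L\subseteq\R^k$ be a convex body whose inscribed ellipsoid of maximal volume is $a+T(B_2^k)$, with $T$ symmetric and positive definite. Then $|L|\leqslant|S_k|\det T$. If $L=-L$, then $a=0$ and $|L|\leqslant2^k\det T$.
\end{thm}

\begin{rmk}
Ball's proof takes only a few lines. Uniqueness of the ellipsoid gives $a=0$ if $L=-L$. By affine invariance we may assume that $L$ is in John's position, with \eqref{eq:John} holding in $\R^k$. The geometric Brascamp-Lieb inequality \cite{B89} says that $\int\prod_jf(\langle y,v_j\rangle)^{\delta_j}dy\leqslant\prod_j(\int f)^{\delta_j}$ for integrable $f\geqslant0$, whenever the $v_j$ are unit vectors, $\delta_j>0$ and $\sum_j\delta_jv_j\otimes v_j$ is the identity. The symmetric case is the choice $v_j=u_j$, $\delta_j=c_j$, $f=\chi_{[-1,1]}$. In general, take $v_j=(1,-\sqrt k\,u_j)/\sqrt{k+1}$, $\delta_j=\frac{k+1}kc_j$ and $f(t)=e^{-t}\chi_{[0,\infty)}(t)$. The integrand equals $e^{-\sqrt{k+1}\,r}$ at the points $y=(r,x)$ with $r\geqslant0$ and $x\in\frac r{\sqrt k}L$, so
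$$
1\geqslant\int_0^\infty e^{-\sqrt{k+1}\,r}\Big(\frac r{\sqrt k}\Big)^k|L|\,dr=\frac{|L|}{|S_k|}.
$$
\end{rmk}

\subsection{A determinant inequality}

\begin{lemma}\label{lem:Determinant}
If $x_j,y_j\in\R^\ell$, $c_j>0$ and $M=\sum_jc_jx_j\otimes y_j$, then
$$
|\det M|^{1/\ell}\leqslant\frac1\ell\sum_jc_j\|x_j\|_2\|y_j\|_2.
$$
\end{lemma}

\begin{proof}
By the polar decomposition, $UM$ is symmetric and positive semidefinite for some orthogonal $U$. The arithmetic-geometric mean inequality for its eigenvalues gives $\ell\,|\det M|^{1/\ell}\leqslant\tr(UM)=\sum_jc_j\langle Ux_j,y_j\rangle$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{General setting}\label{sec:Setting}

Fix $K$ in John's position, with $u_j$ and $c_j$ as in \eqref{eq:John}. Write the $k$-dimensional affine subspace $F$ as $z+E$, where $E\in G_{n,k}$, $z\perp E$ and $\|z\|_2=d$. With $P_E$ the orthogonal projection onto $E$, set
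$$
p_j=P_Eu_j,\qquad h_j=1-\langle z,u_j\rangle.
$$
From \eqref{eq:John} and $P_Ez=0$ we get
\begin{gather}
\sum_jc_jp_j\otimes p_j=I_E,\qquad\sum_jc_jp_j=0,\qquad\sum_jc_j\|p_j\|_2^2=k,\label{eq:p}\\
\sum_jc_jh_j=n,\qquad\sum_jc_jh_j^2=n+d^2,\qquad\sum_jc_jh_jp_j=0.\label{eq:h}
\end{gather}
We may assume that $|K\cap F|>0$. Identify $E$ with $\R^k$, and let $a+T(B_2^k)$ be the ellipsoid of maximal volume in $(K\cap F)-z$, with $T$ symmetric and positive definite. Since $\langle z+a+Ty,u_j\rangle\leqslant1$ for every $y\in B_2^k$,
\begin{equation}\label{eq:Inclusion}
\|Tp_j\|_2\leqslant s_j:=h_j-\langle a,p_j\rangle,\qquad\text{and}\qquad\sum_jc_js_j=n.
\end{equation}

\begin{lemma}\label{lem:Key}
Let $\sigma>0$ and $\psi_1,\dots,\psi_m\in\R$ satisfy $\psi_j^2+\sigma^2\|p_j\|_2^2\leqslant1$ for all $j$. Then
$$
k!\,|K\cap F|\;\sigma^k\sum_jc_jh_j\psi_j\leqslant n^{k+1}.
$$
\end{lemma}

\begin{proof}
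In $\R\times E$ consider the vectors $x_j=(s_j,\sqrt k\,Tp_j)$ and $y_j=(\psi_j,\sigma p_j)$. We have $\|y_j\|_2\leqslant1$ and, by \eqref{eq:Inclusion}, $\|x_j\|_2\leqslant\sqrt{k+1}\,s_j$. Hence Lemma \ref{lem:Determinant} shows that $M=\sum_jc_jx_j\otimes y_j$ satisfies
$$
|\det M|\leqslant\Big(\frac{n}{\sqrt{k+1}}\Big)^{k+1}.
$$
Now $x_j$ is the image of $(h_j,p_j)$ under the first matrix below, and by \eqref{eq:p} and \eqref{eq:h} the second one is $\sum_jc_j(h_j,p_j)\otimes y_j$. Therefore
$$
M=\begin{pmatrix}1&-a^{t}\\0&\sqrt k\,T\end{pmatrix}
\begin{pmatrix}\sum_jc_jh_j\psi_j&0\\ \sum_jc_j\psi_jp_j&\sigma I_E\end{pmatrix},
$$
and $\det M=k^{k/2}\det T\cdot\sigma^k\sum_jc_jh_j\psi_j$. The lemma follows, because Theorem \ref{thm:Ball} and \eqref{eq:Simplex} give $k!\,|K\cap F|\leqslant(k+1)^{\frac{k+1}2}k^{\frac k2}\det T$.
\end{proof}

\section{Volume of sections of convex bodies in John's position}\label{sec:Volume}

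We keep the notation of Section \ref{sec:Setting}, and write $N=n+1$ and $\ell=k+1$.

\begin{proof}[Proof of Theorem \ref{thm:Stronger}]
Here $z=0$, so $h_j=1$. Take $\sigma=\sqrt{1-\tau^2}$ and $\psi_j=1-(1-\tau)\|p_j\|_2^2$. Since $\psi_j$ is a convex combination of $1$ and $\tau$, with weight $\|p_j\|_2^2$ on $\tau$, convexity of the square gives $\psi_j^2\leqslant1-\sigma^2\|p_j\|_2^2$. By \eqref{eq:p}, $\sum_jc_j\psi_j=n-k+k\tau$. Now apply Lemma \ref{lem:Key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
\emph{The symmetric case.} By uniqueness of the maximal ellipsoid, the center of $K$ is the origin. So $z=a=0$, and \eqref{eq:Inclusion} reads $\|Tp_j\|_2\leqslant1$. Then
$$
k(\det T)^{2/k}\leqslant\tr T^2=\sum_jc_j\|Tp_j\|_2^2\leqslant n,
$$
and Theorem \ref{thm:Ball} yields \eqref{eq:Symmetric}.

\medskip
\emph{Central sections.} By \eqref{eq:Simplex}, inequality \eqref{eq:Central} says that $k!\,|K\cap F|\leqslant(nN)^{k/2}\ell^{\,\ell/(2N)}$. We use Theorem \ref{thm:Stronger} with $\tau=\sqrt\ell/N$. All that remains is to compare the constants, that is, to check that
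$$
Q:=\Big(\frac Nn(1-\tau^2)\Big)^k\Big(\frac{n-k+k\tau}n\Big)^2\ell^{\,\ell/N}\geqslant1.
$$
Put $\eta=\frac{n-k}{nN}$ and $\theta=\frac{k\ell}{nN}\in(0,1]$, so that
$$
\frac Nn(1-\tau^2)=1+\eta,\qquad1-\theta=\eta(N+k),\qquad\frac\ell N-\theta=\eta\ell.
$$
By the arithmetic-geometric mean inequality,
$$
\frac{n-k+k\tau}n=(1-\theta)\frac N{N+k}+\frac\theta{\sqrt\ell}\geqslant\Big(1+\frac kN\Big)^{-\eta(N+k)}\ell^{-\theta/2},
$$
and hence
$$
Q\geqslant(1+\eta)^k\,\ell^{\,\eta\ell}\Big(1+\frac kN\Big)^{-2\eta(N+k)}.
$$
If $k=n$, then $\eta=0$ and we are done. Let $k<n$. Since $(n-2)(n-3)\geqslant0$, we have $0<\eta\leqslant\frac{n-1}{n(n+1)}\leqslant\frac16$, so $(1+\eta)^{1/\eta}\geqslant(7/6)^6>5/2$. Moreover, $(1+k/N)^{N+k}$ decreases in $N$, so it is at most its value $\big(\frac{2\ell}{\ell+1}\big)^{2\ell}$ at $N=\ell+1$. Thus
$$
Q^{\frac1{\eta\ell}}\geqslant\Big(\frac52\Big)^{k/\ell}\,\frac{(\ell+1)^4}{16\,\ell^3}.
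$$
For $k=1$ the right-hand side is $\sqrt{32805/32768}>1$. For $k\geqslant2$ it is at least $(5/2)^{2/3}\cdot\frac{16}{27}>1$, because $\ell+1=3\cdot\frac\ell3+1\geqslant4(\ell/3)^{3/4}$. This proves \eqref{eq:Central}.

\medskip
\emph{Non-central sections.} Take $\sigma=\sqrt{n/N}$ and $\psi_j=\sigma h_j/\sqrt{n+d^2}$. Since $\langle z,u_j\rangle=\langle z,u_j-p_j\rangle$, the Cauchy-Schwarz inequality gives
$$
h_j^2\leqslant\big(1+d\,\|u_j-p_j\|_2\big)^2\leqslant(n+d^2)\Big(\frac1n+1-\|p_j\|_2^2\Big),
$$
which is the condition $\psi_j^2+\sigma^2\|p_j\|_2^2\leqslant1$. By \eqref{eq:h}, $\sum_jc_jh_j\psi_j=\sigma\sqrt{n+d^2}$. Lemma \ref{lem:Key} now gives
$$
k!\,|K\cap F|\leqslant\frac{(nN)^{\frac{k+1}2}}{\sqrt{n+d^2}},
$$
and by \eqref{eq:Simplex} this is \eqref{eq:Affine}.
\end{proof}

\begin{rmk}
In our notation, the argument for \eqref{eq:Central} in \cite[Section 4]{AB20} passes through the inequality
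$$
\prod_{j=1}^mt_j^{\,\delta_jt_j/2}\leqslant\frac{(k+1)^{\frac{k+1}{2(n+1)}}}{\sqrt{n+1}},\qquad\text{where}\quad t_j=\frac{1+n\|p_j\|_2^2}{n+1},\quad\delta_j=\frac{n+1}nc_j,
$$
which is restated in \cite[Section 2.4]{ABC25}. Let $K=B_\infty^2$ and let $F$ be a coordinate axis. Then every $\delta_j$ equals $3/4$, and the $t_j$ are $1,1,\frac13,\frac13$. The left-hand side is $3^{-1/4}$ and the right-hand side is $2^{1/3}3^{-1/2}$, which is smaller because $2^4<3^3$. The proofs of \eqref{eq:Symmetric} and \eqref{eq:Affine} in \cite{AB20} do not use this step.
\end{rmk}

\end{document}
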